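# Unique decompositions of completely positive generators: a short proof on every Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vom Ende proved that, on a separable Hilbert space, a trace-class operator $B$ with $\operatorname{Re}\operatorname{tr}B\neq0$ singles out a unique decomposition $L=K(\cdot)+(\cdot)K^*+\Phi$ of every bounded generator of a completely positive semigroup. We give a short proof that obtains existence and uniqueness together, by solving one linear equation for $K$. It uses neither Kraus operators nor the Lindblad–Christensen–Evans theorem. It also does not use separability, which answers a question of vom Ende.

## 1. The theorem

Let $\mathcal H$ be a complex Hilbert space, with inner product linear in the second argument. Write $\mathcal B$, $\mathcal S$ and $\mathcal T$ for the bounded, Hilbert–Schmidt and trace-class operators on $\mathcal H$. We use $\operatorname{tr}$ for the trace of an operator on $\mathcal H$, and $\operatorname{Tr}$ for the trace of an operator on the Hilbert space $\mathcal S$.

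A *map* is a bounded linear map $\Psi:\mathcal T\to\mathcal T$. It is *completely positive* (CP) if, for every $n$, its entrywise action $\mathrm{id}_n\otimes\Psi$ preserves positivity of trace-class operators on $\mathcal H^n$. (Positive linear maps on $\mathcal T$ are automatically bounded; see §4.4.) A *generator* is a map $L$ such that $e^{tL}$ is CP for all $t\ge0$. For $K\in\mathcal B$ put
$$D_K(X)=KX+XK^*.$$

**Theorem.** *Let $\mathcal H$ be any complex Hilbert space, and let $B\in\mathcal T$ satisfy $\operatorname{Re}\operatorname{tr}B\ne0$. Let $\mathsf{CP}_B$ be the set of CP maps $\Phi$ with $\operatorname{Tr}[X\mapsto\Phi(B^*XB)]=0$. Then*
$$(K,\Phi)\longmapsto D_K+\Phi$$
*is a bijection from $\{K\in\mathcal B:\operatorname{tr}(B^*K)\in\mathbb R\}\times\mathsf{CP}_B$ onto the set of generators.*

The existence of the trace in this statement is part of the Lemma in §2.

### Previous results

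The existence of some decomposition $L=D_K+\Phi$ with $\Phi$ CP is due to Gorini, Kossakowski and Sudarshan [GKS], Lindblad [Li], and Christensen and Evans [CE]. Uniqueness under a trace condition in finite dimensions is in [GKS]. Parthasarathy [Pa, Thm. 30.16] described when two choices of Hamiltonian and Kraus operators give the same generator.

Vom Ende proved the Theorem in finite dimensions [vE1] and then for separable $\mathcal H$ [vE2, §5]. He left the non-separable case open [vE2, §6]. I know of no other proof of his full statement. His argument has two parts:

- For existence, it takes a decomposition from [CE], expands its CP part in Kraus operators, shifts these by scalars, and proves that the resulting series converge.
- For uniqueness, it factors $B$ into Hilbert–Schmidt operators and uses a weighted Choi operator. The weights must be nonzero and square-summable, which forces separability.

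There are more elementary approaches to the existence of some decomposition. Fagnola [Fa, Thm. 3.14] and Androulakis and Ziemke [AZ, §3] construct one explicitly from reference vectors. These arguments do not address uniqueness or the normalization by a general $B$. Lammert [La] uses a basis-free Choi transform in finite dimensions and reaches separable spaces by a nonconstructive approximation argument.

### What is new

The proof below rests on two observations.

1. The unweighted Choi form of every map is bounded in trace norm. It can therefore be evaluated directly at $B$, with no weights and no factorization.
2. If $L$ is a generator, then $L-D_K$ belongs to $\mathsf{CP}_B$ *if and only if* $B$ lies in the kernel of its Choi form. So complete positivity follows from a real-linear equation for $K$, and that equation can be solved by hand.

This replaces both parts of the earlier proof, and it proves the standard form $L=D_K+\Phi$ along the way. It also removes separability and gives a formula for $K$ in terms of $L$ and $B$.

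Several ingredients are known. Reading Choi's matrix [Ch] as a sesquilinear form follows Holevo [Ho]. Its relation to $\operatorname{Tr}$, and the "only if" in observation 2, come from [vE1, vE2]. Step 1 below is the usual conditional positivity of generators [Li, Ev]. The subtraction in Step 2 is the classical passage from conditionally positive to positive forms, which also underlies [Fa, AZ].

### Facts used

Besides the Cauchy–Schwarz inequality for positive semidefinite forms, we use only these textbook facts. None requires separability.

- The trace class is a Banach space on which the trace is continuous, and $\|A\|_2\le\|A\|_1$.
- Each $A\in\mathcal T$ is a countable sum $\sum_i|a_i\rangle\langle x_i|$ with $\sum_i\|a_i\|\|x_i\|=\|A\|_1$. If $A\geq0$, one can take $a_i=x_i$.
- Each bounded conjugate-linear functional on $\mathcal T$ is $A\mapsto\operatorname{tr}(A^*M)$ for a unique $M\in\mathcal B$, and its norm is $\|M\|$.
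- For bounded operators $P,Q$ on a Banach space, $e^{P+Q}=\lim_n(e^{P/n}e^{Q/n})^n$ in norm (the Lie product formula).

## 2. The form of a map

**Lemma.** *For every map $\Psi$ and all $A,C\in\mathcal T$, the operator $X\mapsto\Psi(A^*XC)$ on $\mathcal S$ is trace class. Its trace*
$$q_\Psi(A,C):=\operatorname{Tr}[X\mapsto\Psi(A^*XC)]$$
*is linear in $\Psi$ and $C$, is conjugate-linear in $A$, and has the following properties.*

(a) $|q_\Psi(A,C)|\le\|\Psi\|\,\|A\|_1\|C\|_1$.

(b) *If $\Psi(X)=VXW^*$ with $V,W\in\mathcal B$, then $q_\Psi(A,C)=\operatorname{tr}(A^*V)\operatorname{tr}(W^*C)$.*

(c) *$\Psi$ is CP if and only if $q_\Psi(A,A)\ge0$ for all $A\in\mathcal T$.*

*Proof.* Take any expansions $A=\sum_i|a_i\rangle\langle x_i|$ and $C=\sum_j|c_j\rangle\langle y_j|$ that converge absolutely in trace norm. Then
$$\Psi(A^*XC)=\sum_{i,j}\langle a_i,Xc_j\rangle\,\Psi(|x_i\rangle\langle y_j|).$$
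An operator $X\mapsto f(X)Y$ on $\mathcal S$, with $f$ a bounded linear functional, has trace norm $\|f\|\|Y\|_2$ and trace $f(Y)$. So the $(i,j)$ term, as an operator on $\mathcal S$, has trace norm at most $\|a_i\|\|c_j\|\,\|\Psi\|\,\|x_i\|\|y_j\|$. These bounds are summable. Hence the sum is trace class and
$$q_\Psi(A,C)=\sum_{i,j}\big\langle a_i,\Psi(|x_i\rangle\langle y_j|)\,c_j\big\rangle. \tag{1}$$
Choosing expansions that attain $\|A\|_1$ and $\|C\|_1$ gives (a). For $\Psi(X)=VXW^*$, the sum (1) factors as $\sum_i\langle a_i,Vx_i\rangle\sum_j\langle Wy_j,c_j\rangle$, which gives (b).

For (c), let $a,x\in\mathcal H^n$ and $A=\sum_{i=1}^n|a_i\rangle\langle x_i|$. Then (1) reads
$$q_\Psi(A,A)=\big\langle a,(\mathrm{id}_n\otimes\Psi)(|x\rangle\langle x|)\,a\big\rangle .$$
Every positive trace-class operator on $\mathcal H^n$ is a trace-norm convergent sum of operators $|x\rangle\langle x|$. Therefore $\Psi$ is CP exactly when $q_\Psi(A,A)\ge0$ for all $A$ of finite rank. These $A$ are dense in $\mathcal T$, and $q_\Psi$ is continuous by (a). ∎

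## 3. Proof of the Theorem

If $\Phi$ is CP and $t\geq 0$, then $e^{t\Phi}=\sum_n t^n\Phi^n/n!$ and $e^{tD_K}=e^{tK}(\cdot)e^{tK^*}$ are CP. Compositions and norm limits of CP maps are CP, so $D_K+\Phi$ is a generator by the Lie product formula.

Now fix a generator $L$ and put $\beta=\operatorname{tr}B$. We must show that exactly one $K\in\mathcal B$ satisfies both $\operatorname{tr}(B^*K)\in\mathbb R$ and $L-D_K\in\mathsf{CP}_B$.

**Step 1. The form $q_L$ is Hermitian, and $q_L(A,A)\ge0$ whenever $\operatorname{tr}A=0$.**

By the Lemma, the function $t\mapsto q_{e^{tL}}(A,A)$ is nonnegative for $t\ge0$, and at $t=0$ it has value $|\operatorname{tr}A|^2$ and derivative $q_L(A,A)$. So this derivative is always real, and it is nonnegative if $\operatorname{tr}A=0$. By polarization, a sesquilinear form that is real on the diagonal is Hermitian.

**Step 2. For any $K\in\mathcal B$, the map $\Phi=L-D_K$ satisfies**
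$$\Phi\in\mathsf{CP}_B\iff q_\Phi(A,B)=0\ \text{ for all }A\in\mathcal T. \tag{2}$$

If $\Phi\in\mathsf{CP}_B$, then $q_\Phi$ is positive semidefinite and $q_\Phi(B,B)=0$. Cauchy–Schwarz gives $q_\Phi(A,B)=0$.

For the converse, part (b) of the Lemma gives, for every $K$,
$$q_\Phi(A,C)=q_L(A,C)-\operatorname{tr}(A^*K)\operatorname{tr}(C)-\operatorname{tr}(A^*)\operatorname{tr}(K^*C). \tag{3}$$
Thus $q_\Phi$ is Hermitian and agrees with $q_L$ on pairs of traceless operators. Suppose $q_\Phi(\cdot,B)=0$. Then also $q_\Phi(B,\cdot)=0$. For any $A\in\mathcal T$, the operator $A_0=A-\beta^{-1}(\operatorname{tr}A)B$ is traceless, so
$$q_\Phi(A,A)=q_\Phi(A_0,A_0)=q_L(A_0,A_0)\ge0 .$$
By part (c) of the Lemma, $\Phi$ is CP. Since $q_\Phi(B,B)=0$, it lies in $\mathsf{CP}_B$.

**Step 3. Solving for $K$.**

By part (a) of the Lemma, there is a unique $M\in\mathcal B$ with
$$q_L(A,B)=\operatorname{tr}(A^*M)\qquad(A\in\mathcal T).$$
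By (2) and (3), we have $L-D_K\in\mathsf{CP}_B$ if and only if
$$M=\beta K+\operatorname{tr}(K^*B)\,\mathbf 1 .$$
Hence $K$ satisfies our two requirements if and only if, for some real number $\kappa$,
$$K=\beta^{-1}(M-\kappa\mathbf 1)\quad\text{and}\quad\operatorname{tr}(B^*K)=\kappa .$$
Substituting the first equation into the second turns the second into $q_L(B,B)-\kappa\bar\beta=\kappa\beta$. Since $q_L(B,B)$ is real and $\operatorname{Re}\beta\ne0$, this has exactly one real solution $\kappa$. So there is exactly one admissible $K$, namely
$$K=\frac1\beta\left(M-\frac{q_L(B,B)}{2\operatorname{Re}\beta}\,\mathbf 1\right). \tag{4}$$
This proves the Theorem. ∎

## 4. Complements

The first two items recover the other formulations given in [vE2], now on every Hilbert space.

### 4.1. The condition on Kraus operators

Suppose a map $\Phi$ is given as $\Phi(X)=\sum_{k\in J}V_kXV_k^*$, where $V_k\in\mathcal B$ and the sum converges at least in the weak operator topology for each $X\in\mathcal T$. Then
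$$q_\Phi(A,A)=\sum_{k\in J}|\operatorname{tr}(A^*V_k)|^2\qquad(A\in\mathcal T). \tag{5}$$

For $A$ of finite rank, (1) is a finite sum, so (5) follows from part (b) of the Lemma. By part (a), the linear map $A\mapsto(\operatorname{tr}(V_k^*A))_k$ from the finite-rank operators to $\ell^2(J)$ is then bounded in trace norm. Its continuous extension to $\mathcal T$ is given by the same formula, because each coordinate is continuous. So both sides of (5) are continuous on $\mathcal T$, and (5) holds everywhere.

Taking $A=B$ shows that, for any Kraus representation of $\Phi$, we have $\Phi\in\mathsf{CP}_B$ if and only if $\operatorname{tr}(B^*V_k)=0$ for all $k$.

### 4.2. Trace-preserving semigroups

For a CP map $\Phi$, define the positive operator $\Phi^*(\mathbf 1)\in\mathcal B$ by $\operatorname{tr}(\Phi^*(\mathbf 1)X)=\operatorname{tr}\Phi(X)$. The semigroup generated by $L=D_K+\Phi$ preserves the trace exactly when $\operatorname{tr}\circ L=0$, that is, when $K+K^*+\Phi^*(\mathbf 1)=0$. This says that $K=-iH-\frac12\Phi^*(\mathbf 1)$ for a unique self-adjoint $H\in\mathcal B$. In that case
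$$\operatorname{Im}\operatorname{tr}(B^*K)=-\operatorname{Re}\operatorname{tr}(B^*H)+\tfrac12\operatorname{Im}\operatorname{tr}\Phi(B).$$
By the Theorem, the formula
$$L=-i[H,\cdot]+\Phi-\tfrac12\{\Phi^*(\mathbf 1),\cdot\}$$
therefore puts the generators of trace-preserving semigroups in bijection with the pairs $(H,\Phi)$ satisfying
$$H=H^*\in\mathcal B,\qquad\Phi\in\mathsf{CP}_B,\qquad\operatorname{Im}\operatorname{tr}\Phi(B)=2\operatorname{Re}\operatorname{tr}(B^*H).$$
For self-adjoint $B$, the last condition is $\operatorname{tr}(BH)=0$.

### 4.3. Explicit form and continuity

If $B=\sum_j|b_j\rangle\langle y_j|$ converges absolutely in trace norm, then (1) gives
$$Mx=\sum_jL(|x\rangle\langle y_j|)\,b_j .$$
For $B=|e\rangle\langle e|$ with $\|e\|=1$, formula (4) becomes
$$Kx=L(|x\rangle\langle e|)e-\tfrac12\big\langle e,L(|e\rangle\langle e|)e\big\rangle\,x,$$
which is the trace-class counterpart of the formula in [Fa, AZ].

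Formula (4) is linear in $L$, and $\|M\|\le\|L\|\|B\|_1$. So the decompositions of two generators $L,L'$ satisfy
$$\|K-K'\|\le c_B\|L-L'\|,\qquad\|\Phi-\Phi'\|\le(1+2c_B)\|L-L'\|,$$
where
$$c_B=\frac{\|B\|_1}{|\beta|}\Big(1+\frac{\|B\|_1}{2|\operatorname{Re}\beta|}\Big).$$
In particular, the bijection is a homeomorphism for the norm topologies. If $B$ is a density operator, then $c_B=3/2$ in every dimension.

### 4.4. The hypotheses

The condition $\operatorname{Re}\operatorname{tr}B\neq0$ cannot be dropped. If it fails and $\mathcal H\ne0$, then $(0,0)$ and $(i\mathbf 1,0)$ are different admissible decompositions of $L=0$.

Requiring CP maps to be bounded loses nothing, by the following standard argument. Suppose a positive linear $\Phi:\mathcal T\to\mathcal T$ were unbounded. Each $X\in\mathcal T$ equals $X_1-X_2+iX_3-iX_4$ with $X_k\ge0$ and $\|X_k\|_1\le\|X\|_1$. So there would be density operators $\rho_n$ with $\operatorname{tr}\Phi(\rho_n)\ge4^n$. Then $\rho=\sum_n2^{-n}\rho_n\in\mathcal T$ would satisfy $\operatorname{tr}\Phi(\rho)\ge2^n$ for every $n$, which is impossible.

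## References

[AZ] G. Androulakis and M. Ziemke, *Generators of quantum Markov semigroups*, J. Math. Phys. 56 (2015), 083512; arXiv:1406.3417.

[Ch] M.-D. Choi, *Completely positive linear maps on complex matrices*, Linear Algebra Appl. 10 (1975), 285–290.

[CE] E. Christensen and D. E. Evans, *Cohomology of operator algebras and quantum dynamical semigroups*, J. London Math. Soc. (2) 20 (1979), 358–368.

[Ev] D. E. Evans, *Conditionally completely positive maps on operator algebras*, Quart. J. Math. Oxford (2) 28 (1977), 271–283.

[Fa] F. Fagnola, *Quantum Markov semigroups and quantum flows*, Proyecciones 18 (1999), no. 3, 1–144.

[GKS] V. Gorini, A. Kossakowski and E. C. G. Sudarshan, *Completely positive dynamical semigroups of N-level systems*, J. Math. Phys. 17 (1976), 821–825.

[Ho] A. S. Holevo, *On the Choi–Jamiolkowski correspondence in infinite dimensions*, arXiv:1004.0196.

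[La] P. E. Lammert, *Notes on completely positive maps and continuous-time Markovian CP evolution. A geometry-flavored perspective*, arXiv:2507.11766, version of June 2026.

[Li] G. Lindblad, *On the generators of quantum dynamical semigroups*, Commun. Math. Phys. 48 (1976), 119–130.

[Pa] K. R. Parthasarathy, *An Introduction to Quantum Stochastic Calculus*, Birkhäuser, 1992.

[vE1] F. vom Ende, *Understanding and generalizing unique decompositions of generators of dynamical semigroups*, arXiv:2310.04037.

[vE2] F. vom Ende, *From the Choi formalism in infinite dimensions to unique decompositions of generators of completely positive dynamical semigroups*, arXiv:2401.14344.
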